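\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\op}{\operatorname}
\newcommand{\SL}{\op{SL}}
\newcommand{\Pic}{\op{Pic}}
\newcommand{\Ho}{\op{H}}
\newcommand{\Ch}{\op{C}}
\newcommand{\No}{\op{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\RP}{\mathcal{RP}^1}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Parabolic homology via apartments]{Parabolic homology of $\SL_2$ over
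affine curves: \\ a short proof via apartments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a smooth affine curve $C$ over an algebraically closed field $k$, Wendt
computed the $\SL_2(k[C])$-equivariant homology, with $2$ inverted, of the
parabolic subcomplex of the associated product of trees. We give a short proof
of his formulas. The subcomplex is covered by apartments, one for each
splitting of the module $k[C]^2$, and the formulas are read off from the short
exact sequence of chain complexes attached to this covering. The argument does
not need the cell structure of the quotient, and it works for arbitrary
constant coefficients.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $C$ be a smooth affine curve with $s$ points at infinity over an
algebraically closed field $k$. The group $\SL_2(k[C])$ acts on a product
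$\mathfrak{X}_C$ of $s$ Bruhat--Tits trees. The quotient is hard to describe in
general, but Wendt \cite{wendt} singled out a part of the action which can be
understood completely. This is the \emph{parabolic subcomplex} $\fP_C$, formed
by the cells whose stabilizer is not unipotent modulo the center, cf.\
Definition~\ref{def:pc}. For odd primes $\ell\neq\op{char}k$, its equivariant
mod $\ell$ homology agrees with the homology of $\SL_2(k[C])$ in degrees
greater than $s$, cf.\ \cite[Proposition 3.8]{wendt}.

The purpose of this paper is to give a simpler proof of the main theorem of
\cite{wendt}, which computes the equivariant homology of $\fP_C$. For a
commutative ring $R$, write $\No(R)$ for the group of monomial matrices in
$\SL_2(R)$. For an abelian group $M$, abbreviate relative group homology by
\[
\mathcal{R}_i(M)=\Ho_i(\SL_2(k),\No(k);M).
\]
The case $M=\Z[1/2]$ of the following result is \cite[Theorem 1]{wendt}. For
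the proof, cf.\ Section~\ref{sec:homology}.

\begin{mainthm}
\label{thm:main}
Let $k$ be an algebraically closed field, let $\overline{C}$ be a smooth
projective curve over $k$, and let $C=\overline{C}\setminus\{P_1,\dots,P_s\}$
with $s\geq 1$. Put $\Gamma=\SL_2(k[C])$ and
$Q=k[C]^\times/(k[C]^\times)^2$, and let $M$ be any abelian group.
\begin{enumerate}
\item The connected components of $\Gamma\backslash\fP_C$ correspond
bijectively to the elements of
$\mathcal{K}(C)=\Pic(C)/(\cL\sim\cL^{-1})$. If $\fP_C(\cL)\subseteq\fP_C$
denotes the preimage of the component belonging to $[\cL]$, then
\[
\Ho^\Gamma_\bullet(\fP_C;M)\cong\bigoplus_{[\cL]\in\mathcal{K}(C)}
\Ho^\Gamma_\bullet(\fP_C(\cL);M).
\]
\item If $\cL\not\cong\cL^{-1}$, then
$\Ho^\Gamma_\bullet(\fP_C(\cL);M)\cong\Ho_\bullet(k[C]^\times;M)$.
\item If $\cL\cong\cL^{-1}$, there is a long exact sequence
\begin{multline*}
\cdots\to\mathcal{R}_{i+1}(M)\otimes\Z[Q]\to\Ho_i(\No(k[C]);M)\\
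\to\Ho^\Gamma_i(\fP_C(\cL);M)\to\mathcal{R}_i(M)\otimes\Z[Q]\to\cdots.
\end{multline*}
If $M$ is a $\Z[1/2]$-module, then $\mathcal{R}_i(M)$ is the refined scissors
congruence group $\RP_i(k;M)$ of Definition~\ref{def:rp}. In particular, for
$M=\Z[1/2]$ the outer terms are
\[
\mathcal{R}_i(\Z[1/2])\otimes\Z[Q]\cong\RP_i(k)\otimes\Z[1/2][Q].
\]
\end{enumerate}
\end{mainthm}

The proof in \cite{wendt} interprets vertices as vector bundles, computes the
action of their automorphism groups on links, identifies the components of
$\Gamma\backslash\fP_C$ with model complexes, and then compares two isotropy
spectral sequences page by page. We replace all of this by one observation.
Each splitting $k[C]^2=L\oplus L'$ determines an apartment, and $\fP_C$ is the
union of these apartments. The stabilizer of a cell acts transitively on the
apartments through that cell, and the stabilizer of one of them has the same
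homology as the whole group, except at certain vertices where the two groups
are $\No(k)\subset\SL_2(k)$. Hence the \emph{disjoint} union of the apartments
has the equivariant homology of $\fP_C$, up to one copy of
$\mathcal{R}_\bullet(M)$ for each orbit of such vertices.

Besides the basic formalism of trees and group homology, we use two classical
results: Steinitz's theorem on modules over Dedekind domains, and the theorem
of Nesterenko and Suslin on the homology of affine groups. There is no need to
invert $2$, so Theorem~\ref{thm:main} also supplies the $2$-integral version
left open in the introduction of \cite{wendt}. The construction is compatible
with shrinking the curve, and this recovers the exact sequence in
\cite[Theorem 2]{wendt}. We do not discuss the applications to Friedlander's
conjecture made there.

\begin{maincor}
\label{cor:field}
Let $K=k(C)$, and let $\widehat{\Ho}_i(\SL_2(K);M)$ be the colimit of the
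groups $\Ho_i^{\SL_2(k[U])}(\fP_U;M)$ over the non-empty open subsets
$U\subseteq C$. There is a long exact sequence
\[
\cdots\to\Ho_i(\No(K);M)\to\widehat{\Ho}_i(\SL_2(K);M)\to
\mathcal{R}_i(M)\otimes\Z[K^\times/(K^\times)^2]\to\cdots.
\]
\end{maincor}

Several ingredients come from earlier work. Wendt already maps one apartment,
together with a torus or its normalizer, into each component, and he determines
the exceptional vertices, cf.\ \cite[Section 5]{wendt}. The shape of the
stabilizers goes back to \cite[II.2]{serre}. The idea of comparing a singular
set with the fixed sets which cover it underlies Brown's formula for
Farrell--Tate cohomology \cite[X.7]{brown} and Henn's work on singular loci
\cite{henn}. Rahm and Wendt \cite{rahmwendt} applied Brown's formula to $\SL_2$
over rings of $S$-integers in global fields. Our argument carries this idea
over to the tori $k^\times\subset\SL_2(k[C])$. For the relation between
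scissors congruences and the pair $(\SL_2(k),\No(k))$, cf.\ \cite{dupont} and
\cite[Appendix A]{wendt}, and \cite{mtp} for integral results in degree three.
Over finite base fields, Alvarado and Bravo \cite{ab} recently studied a
different subcomplex of the same building, defined by unipotent stabilizers.

\subsection{Structure of the paper}
Section~\ref{sec:prelims} fixes notation and recalls what we need from group
homology. Section~\ref{sec:parabolic} covers the parabolic subcomplex by
apartments. We describe the apartments through a given cell in
Section~\ref{sec:local} and count orbits in Section~\ref{sec:global}.
Section~\ref{sec:homology} derives Theorem~\ref{thm:main} and
Corollary~\ref{cor:field}. Appendix~\ref{sec:rp} identifies the relative
homology groups with refined scissors congruence groups.

\section{Preliminaries: buildings and group homology}
\label{sec:prelims}

This section collects standard material. The following notation is used
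throughout.
\begin{itemize}
\item $k$ is algebraically closed, and
$C=\overline{C}\setminus\{P_1,\dots,P_s\}$ is an irreducible smooth affine
curve as in Theorem~\ref{thm:main}.
\item $A=k[C]$, $K=k(C)$ and $\Gamma=\SL_2(A)$.
\item $v_i$ is the valuation of $K$ at $P_i$, with valuation ring $\cO_i$ and
uniformizer $\pi_i$.
\item $G=\SL_2(k)$, $N=\No(k)$, and $T\subset N$ is the diagonal torus.
\item $M$ is an abelian group, on which all groups act trivially.
\end{itemize}
The ring $A$ is a Dedekind domain, and since $\overline{C}$ is projective,
\begin{equation}
\label{eq:const}
A\cap\cO_1\cap\dots\cap\cO_s=k.
\end{equation}
We identify line bundles on $C$ with projective $A$-modules of rank one.

\subsection{Recollection on the building}
The vertices of the tree $\mathfrak{T}_i$ are the homothety classes of
$\cO_i$-lattices in $K^2$. Two classes are adjacent if they have
representatives with $\pi_i\Lambda\subsetneq\Lambda'\subsetneq\Lambda$. The
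group $\SL_2(K)$ preserves the two types of vertices, and an element of it
which fixes the class of $\Lambda$ fixes $\Lambda$ itself, cf.\
\cite[II.1]{serre}. The building is the cubical complex
$\mathfrak{X}_C=\mathfrak{T}_1\times\dots\times\mathfrak{T}_s$. Orienting every
edge from type $0$ to type $1$ gives a $\Gamma$-invariant orientation of the
cells, and the stabilizer $\Gamma_\sigma$ of a cell $\sigma$ fixes it
pointwise.

By the \emph{lattices of} a cell $\sigma=\sigma_1\times\dots\times\sigma_s$ we
mean the lattices which represent a vertex of some $\sigma_i$. Consider the
$k$-algebra
\[
E_\sigma=\{g\in\op{End}_A(A^2)\mid g\Lambda\subseteq\Lambda
\text{ for all lattices $\Lambda$ of $\sigma$}\}.
\]
Then $\Gamma_\sigma=\{g\in E_\sigma\mid\det g=1\}$. By \eqref{eq:const},
\emph{every element of $E_\sigma$ has trace and determinant in $k$}.

\subsection{Recollection on group homology}
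Our reference is \cite[III.6, VII.5--7]{brown}. For a group $H$ and an
$H$-complex $X$ with cellular chain complex $\Ch_\bullet(X)$, equivariant
homology is $\Ho^H_\bullet(X;M)=\Ho_\bullet(H;\Ch_\bullet(X)\otimes M)$, and
similarly for pairs. It equals $\Ho_\bullet(H;M)$ if $X$ is contractible.

For a set $\Omega$, let $I(\Omega)$ be the kernel of the augmentation
$\Z[\Omega]\to\Z$. Homology relative to a subgroup $H'\subseteq H$ is
\[
\Ho_i(H,H';M)=\Ho_{i-1}(H;I(H/H')\otimes M).
\]
By Shapiro's lemma, these groups all vanish if and only if
$\Ho_\bullet(H';M)\to\Ho_\bullet(H;M)$ is an isomorphism.

We need the following special case of \cite[Theorem 1.11]{ns}: \emph{if $V$ is
a finite-dimensional vector space over an infinite field $F$, with $F^\times$
acting by scalars, then $F^\times\hookrightarrow V\rtimes F^\times$ induces an
isomorphism on integral homology.} Direct limits and universal coefficients
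extend this to all $V$ and all constant coefficients.

\begin{lemma}
\label{lem:borel}
Let $V\subseteq K$ be a $k$-subspace, and let
$B_V=\{\smat{t}{f}{0}{t^{-1}}\mid t\in k^\times,\ f\in V\}$. Then
$\Ho_\bullet(B_V,T;M)=0$.
\end{lemma}

\begin{proof}
Send $\smat{t}{f}{0}{t^{-1}}$ to the affine map $z\mapsto t^2z+tf$. As all
elements of $k$ are squares, this identifies
$T/\{\pm1\}\subseteq B_V/\{\pm1\}$ with $k^\times\subseteq V\rtimes k^\times$.
The subgroup $\{\pm1\}$ is central, so by the result just quoted the inclusion
$T\subseteq B_V$ induces an isomorphism on the $E^2$-pages of the
Hochschild--Serre spectral sequences.
\end{proof}

\section{Splittings and the parabolic subcomplex}
\label{sec:parabolic}

In this section, we define the parabolic subcomplex and write it as a union of
apartments.

\begin{definition}
\label{def:pc}
The \emph{parabolic subcomplex} $\fP_C\subseteq\mathfrak{X}_C$ consists of the
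cells $\sigma$ for which $E_\sigma$ contains an element with two distinct
eigenvalues.
\end{definition}

\begin{remark}
For a vertex $\sigma$, the algebra $E_\sigma$ consists of the endomorphisms of
the associated rank two bundle on $\overline{C}$. In
\cite[Definition 3.6]{wendt}, a cell is parabolic if its stabilizer in
$\op{PGL}_2(k[C])$ is not unipotent, and this stabilizer is taken to be
$E_\sigma^\times/k^\times$, cf.\ \cite[Proposition 2.5 and Section 4.1]{wendt}.
That is the condition above. In particular, isomorphisms between a bundle and
its twist by a non-trivial $2$-torsion line bundle are not counted, either
there or here.
\end{remark}

A \emph{splitting} is an unordered pair $\theta=\{L,L'\}$ of rank one
submodules with $A^2=L\oplus L'$. Equivalently, it is a pair $\{e,1-e\}$ of
rank one idempotents in $\op{End}_A(A^2)$. A basis $(x,y)$ of $K^2$ is
\emph{adapted} to $\theta$ if $\{Kx,Ky\}=\{KL,KL'\}$. In such a basis, the
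$\cO_i$-lattices stable under $e$ are, up to homothety, the lattices
\begin{equation}
\label{eq:lattice}
\pi_i^{n_i}\cO_i\,x\oplus\cO_i\,y,\qquad n_i\in\Z.
\end{equation}
Their classes are the vertices of a line in $\mathfrak{T}_i$. The product of
these $s$ lines is the \emph{apartment} $\fA_\theta\cong\mathbb{R}^s$, with
vertices $n=(n_1,\dots,n_s)\in\Z^s$. We have $g\fA_\theta=\fA_{g\theta}$ for
$g\in\Gamma$, and a cell $\sigma$ lies in $\fA_\theta$ if and only if
$e\in E_\sigma$. Put
\[
\Theta_\sigma=\{\theta\mid\sigma\subseteq\fA_\theta\}.
\]

\begin{lemma}
\label{lem:cover}
The parabolic subcomplex is the union of the apartments $\fA_\theta$. Its cells
are exactly those $\sigma$ for which $\Gamma_\sigma$ contains an element with
two distinct eigenvalues.
\end{lemma}

\begin{proof}
If $g\in E_\sigma$ has eigenvalues $a\neq b$, then $a,b\in k$, and
$e=(g-b)/(a-b)$ is a rank one idempotent in $E_\sigma$. Conversely, such an
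idempotent gives elements $te+t^{-1}(1-e)\in\Gamma_\sigma$ for $t\in k^\times$,
whose eigenvalues are distinct if $t\neq\pm1$.
\end{proof}

\section{Local structure: the apartments through a cell}
\label{sec:local}

We now determine $\Theta_\sigma$ as a $\Gamma_\sigma$-set. The stabilizer of a
splitting $\theta$ in $\Gamma$ is denoted by $\Gamma_\theta$.

\begin{proposition}
\label{prop:local}
Let $\sigma$ be a cell of $\fA_\theta$. Then $\Gamma_\sigma$ acts transitively
on $\Theta_\sigma$, and in a suitable basis adapted to $\theta$ one of the
following holds.
\begin{enumerate}
\item[(a)] $E_\sigma=\smat{k}{V}{0}{k}$ for a $k$-subspace $V\subseteq K$, and
$(\Gamma_\sigma,\Gamma_\sigma\cap\Gamma_\theta)=(B_V,T)$.
\item[(b)] $E_\sigma=\smat{k}{k}{k}{k}$, the cell $\sigma$ is a vertex, and
$(\Gamma_\sigma,\Gamma_\sigma\cap\Gamma_\theta)=(G,N)$.
\end{enumerate}
\end{proposition}

\begin{proof}
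Choose an adapted basis $(x,y)$. The algebra $E_\sigma$ contains both diagonal
idempotents, and its elements have trace in $k$. Therefore
\[
E_\sigma=\begin{pmatrix}k&V\\W&k\end{pmatrix}
\]
for $k$-subspaces $V,W\subseteq K$ with $VW\subseteq k$.

(a) Suppose that one of $V,W$ is zero. After exchanging $x$ and $y$ if
necessary, $W=0$, so $\Gamma_\sigma=B_V$. The pairs of complementary rank one
idempotents in $E_\sigma$ are $\{\smat{1}{f}{0}{0},\smat{0}{-f}{0}{1}\}$ with
$f\in V$. They are permuted transitively by $\smat{1}{V}{0}{1}$, and the
stabilizer in $B_V$ of the pair with $f=0$ is $T$.

(b) Otherwise, choose $0\neq f\in V$. From $VW\subseteq k$ we get first
$W=kf^{-1}$ and then $V=kf$. Replacing $x$ by $fx$ gives $V=W=k$, so
$\Gamma_\sigma=G$. Now $\Theta_\sigma$ is the set of unordered pairs of
distinct lines in $k^2$, which is $G/N$. Finally, a lattice \eqref{eq:lattice}
is stable under $\smat{0}{1}{1}{0}$ only if $n_i=0$. Thus $\sigma$ is the
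vertex $n=0$.
\end{proof}

We call the vertices in case (b) \emph{special}. This is a property of $\sigma$
alone, since it says that $E_\sigma$ is a simple algebra.

\section{Global structure: components and special vertices}
\label{sec:global}

In this section, we count the $\Gamma$-orbits of splittings and of special
vertices.

\subsection{Connected components}
A splitting $\{L,L'\}$ satisfies $L\otimes L'\cong\bigwedge^2A^2\cong A$, so it
has a well-defined \emph{class} $[L]=[L']\in\mathcal{K}(C)$. Let $\fP_C(\cL)$
be the union of the apartments $\fA_\theta$ with $\theta$ of class $[\cL]$.

\begin{lemma}
\label{lem:conn}
The splittings of a given class $[\cL]\in\mathcal{K}(C)$ form exactly one
$\Gamma$-orbit. The complex $\fP_C$ is the disjoint union of the
$\Gamma$-subcomplexes $\fP_C(\cL)$, and each $\Gamma\backslash\fP_C(\cL)$ is
non-empty and connected.
\end{lemma}

\begin{proof}
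Every class occurs, because $\cL\oplus\cL^{-1}\cong A^2$ by Steinitz's theorem
\cite[\S1]{milnor}. Two splittings of the same class can be labelled so that
there are isomorphisms $L_1\to L_2$ and $L_1'\to L_2'$. Their direct sum lies
in $\op{GL}_2(A)$, and after multiplying the first isomorphism by a unit it
lies in $\Gamma$.

The $\fP_C(\cL)$ cover $\fP_C$ by Lemma~\ref{lem:cover}. If two apartments have
a cell in common, their splittings have the same class by
Proposition~\ref{prop:local}, so the union is disjoint. Finally,
$\Gamma\backslash\fP_C(\cL)$ is the image of a single apartment.
\end{proof}

\subsection{Normalizers and special vertices}

\begin{lemma}
\label{lem:special}
Let $\theta=\{L,L'\}$ be a splitting of class $[\cL]$, and let $S(\cL)$ be the
set of $\Gamma$-orbits of special vertices in $\fP_C(\cL)$.
\begin{enumerate}
\item If $\cL\not\cong\cL^{-1}$, then $\Gamma_\theta\cong A^\times$ and
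$S(\cL)$ is empty.
\item If $\cL\cong\cL^{-1}$, then $\Gamma_\theta\cong\No(A)$ and $S(\cL)$ is in
bijection with $A^\times/(A^\times)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the $\Gamma$-orbits of pairs $(\sigma,\eta)$, with $\sigma$ a special
vertex of $\fP_C(\cL)$ and $\eta\in\Theta_\sigma$. By
Proposition~\ref{prop:local} they correspond to the elements of $S(\cL)$. By
Lemma~\ref{lem:conn} they also correspond to the $\Gamma_\theta$-orbits of
special vertices in $\fA_\theta$. We count the latter.

(1) No element of $\Gamma$ exchanges $L$ and $L'$. Hence $\Gamma_\theta$
consists of the maps which are multiplication by a unit $u$ on $L$ and by
$u^{-1}$ on $L'$. There is no special vertex in $\fA_\theta$, since by
Proposition~\ref{prop:local}(b) its stabilizer would contain an element
exchanging $L$ and $L'$.

(2) As $L\cong L'$, there are an adapted basis and a fractional ideal
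$\mathfrak{a}$ with $L=\mathfrak{a}x$ and $L'=\mathfrak{a}y$. Since
$\op{End}_A(\mathfrak{a})=A$, in this basis $\op{End}_A(A^2)$ is again the ring
of matrices with entries in $A$, and $\Gamma_\theta=\No(A)$. By
\eqref{eq:lattice}, the vertex $n\in\Z^s$ has the algebra
\[
E_n=\begin{pmatrix}k&V_n\\V_{-n}&k\end{pmatrix},\qquad
V_n=\{f\in A\mid v_i(f)\geq n_i\text{ for all }i\}.
\]
So $n$ is special if and only if there is a $u\in V_n$ with $u^{-1}\in V_{-n}$.
This says that $n$ lies in the image of
$v=(v_1,\dots,v_s)\colon A^\times\to\Z^s$. The group $\No(A)$ is generated by
the matrices $\op{diag}(a,a^{-1})$, acting as $n\mapsto n+2v(a)$, and by
$\smat{0}{1}{-1}{0}$, acting as $n\mapsto -n$. The set of orbits of special
vertices is therefore $v(A^\times)/2v(A^\times)$. This equals
$A^\times/(A^\times)^2$, because $\ker v=k^\times$ consists of squares.
\end{proof}

\section{Equivariant homology from the covering by apartments}
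\label{sec:homology}

We can now compare $\fP_C(\cL)$ with the disjoint union of its apartments. Both
types of components are treated at once.

\subsection{The exact sequence}

\begin{proposition}
\label{prop:les}
Let $\theta$ be a splitting of class $[\cL]$. There is a long exact sequence
\[
\cdots\to\bigoplus_{S(\cL)}\mathcal{R}_{i+1}(M)\to\Ho_i(\Gamma_\theta;M)\to
\Ho_i^\Gamma(\fP_C(\cL);M)\to\bigoplus_{S(\cL)}\mathcal{R}_i(M)\to\cdots.
\]
\end{proposition}

\begin{proof}
Let $Y$ be the disjoint union of the apartments $\fA_\eta$ with $\eta$ of class
$[\cL]$. The evident map $Y\to\fP_C(\cL)$ is $\Gamma$-equivariant, and the
cells of $Y$ over a cell $\sigma$ are indexed by $\Theta_\sigma$. This gives an
exact sequence of complexes of $\Gamma$-modules
\begin{equation}
\label{eq:ses}
0\to J_\bullet\to\Ch_\bullet(Y)\to\Ch_\bullet(\fP_C(\cL))\to0,\qquad
J_p=\bigoplus_{\dim\sigma=p}I(\Theta_\sigma).
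\end{equation}
All terms are free abelian, so it remains exact after tensoring with $M$. We
compute the homology of $\Gamma$ with coefficients in the first two terms.

(1) By Lemma~\ref{lem:conn}, the complex $\Ch_\bullet(Y)$ is induced from the
$\Gamma_\theta$-complex $\Ch_\bullet(\fA_\theta)$. Since $\fA_\theta$ is
contractible, Shapiro's lemma gives
\[
\Ho^\Gamma_i(Y;M)\cong\Ho_i^{\Gamma_\theta}(\fA_\theta;M)\cong
\Ho_i(\Gamma_\theta;M).
\]

(2) Again by Shapiro's lemma,
\[
\Ho_{i-1}(\Gamma;J_p\otimes M)\cong
\bigoplus_\sigma\Ho_{i-1}(\Gamma_\sigma;I(\Theta_\sigma)\otimes M),
\]
where $\sigma$ runs over representatives of the orbits of $p$-cells in
$\fP_C(\cL)$. By Proposition~\ref{prop:local}, the summand for $\sigma$ is
$\Ho_i(G,N;M)=\mathcal{R}_i(M)$ if $\sigma$ is a special vertex. Otherwise it
is $\Ho_i(B_V,T;M)$, which vanishes by Lemma~\ref{lem:borel}. In particular,
the modules $J_p\otimes M$ with $p>0$ have no $\Gamma$-homology, and so neither
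does the complex $(J_\bullet/J_0)\otimes M$. Hence
\[
\Ho_{i-1}(\Gamma;J_\bullet\otimes M)\cong\Ho_{i-1}(\Gamma;J_0\otimes M)\cong
\bigoplus_{S(\cL)}\mathcal{R}_i(M).
\]

The long exact homology sequence of \eqref{eq:ses} is now the asserted one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) follows from Lemma~\ref{lem:conn}. Parts (2) and (3) are obtained by
inserting Lemma~\ref{lem:special} into Proposition~\ref{prop:les}. The
description of $\mathcal{R}_i(M)$ for a $\Z[1/2]$-module $M$ is
Proposition~\ref{prop:rp} below.
\end{proof}

\subsection{Passage to the function field}
If $U=C\setminus\{P\}$, we embed $\mathfrak{X}_C$ in $\mathfrak{X}_U$ by taking
the class of $\cO_P^2$ as the new coordinate. This leaves the algebras
$E_\sigma$ unchanged and maps $\fA_\theta$ into the apartment of the localized
splitting. It therefore maps $\fP_C(\cL)$ into $\fP_U(\cL|_U)$, compatibly with
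the sequences \eqref{eq:ses}. These maps define the colimit in
Corollary~\ref{cor:field}.

\begin{proof}[Proof of Corollary~\ref{cor:field}]
Every line bundle is trivial on some non-empty open set, so the colimit may be
computed with the components $\fP_U(\cO_U)$ alone. Use the standard splitting
and the standard basis of $K^2$. The summand $\mathcal{R}_i(M)$ at the special
vertex $v(u)$ is the translate by $\op{diag}(u,1)$ of the summand at the vertex
$0$. This identification depends only on the square class of $u$, because
scalar matrices and elements of $\SL_2(k[U])$ act trivially on homology. It is
also preserved when $U$ shrinks. Thus the transition maps on
$\mathcal{R}_i(M)\otimes\Z[k[U]^\times/(k[U]^\times)^2]$ and on
$\Ho_i(\No(k[U]);M)$ are induced by the inclusions of rings. The claim follows
by exactness of filtered colimits.
\end{proof}

\appendix
\section{Scissors congruence groups as relative homology}
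\label{sec:rp}

It remains to express $\mathcal{R}_i(M)$ in the terms used in \cite{wendt}. The
statement is essentially \cite[Proposition A.10]{wendt}, which follows
\cite{dupont}. We give a direct proof.

Let $C_n^{\op{alt}}$ be the abelian group generated by the $(n+1)$-tuples of
points of $\mathbb{P}^1(k)$, subject to the rule that permuting the entries
multiplies a tuple by the sign of the permutation. These groups form a complex
under the usual simplicial differential. Let $F_0C_\bullet^{\op{alt}}$ be its
part in degrees $0$ and $1$.

\begin{definition}[{\cite[Definition A.4, Remark A.5]{wendt}}]
\label{def:rp}
The \emph{refined scissors congruence groups} are
\[
\RP_i(k;M)=\Ho_i\bigl(G;(C_\bullet^{\op{alt}}/F_0C_\bullet^{\op{alt}})
\otimes M\bigr),\qquad\RP_i(k)=\RP_i(k;\Z).
\]
\end{definition}

By flatness, $\RP_i(k;\Z[1/2])\cong\RP_i(k)\otimes\Z[1/2]$.

\begin{proposition}
\label{prop:rp}
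If $M$ is a $\Z[1/2]$-module, then $\RP_i(k;M)\cong\Ho_i(G,N;M)$.
\end{proposition}

\begin{proof}
Let $\Delta$ be the full simplex on the vertex set $\mathbb{P}^1(k)$, with
$1$-skeleton $\Delta^1$. A tuple with a repeated entry is killed by $2$, so
$C_\bullet^{\op{alt}}\otimes M$ is the oriented chain complex of $\Delta$ with
coefficients in $M$. Therefore $\RP_i(k;M)=\Ho_i^G(\Delta,\Delta^1;M)$.

Pass to the barycentric subdivision, and let $D\cong G/N$ be the set of
midpoints of the original edges. The cells of $\Delta^1$ outside $D$ are the
half-edges and the original vertices. So $\Ch_\bullet(\Delta^1,D)$ is the
two-term complex given by the projection $\Z[G/T]\to\Z[G/B_k]$, where $B_k$ is
the group of upper triangular matrices in $G$. Shapiro's lemma and
Lemma~\ref{lem:borel} show that $\Ho^G_\bullet(\Delta^1,D;M)=0$, whence
\[
\Ho_i^G(\Delta,\Delta^1;M)\cong\Ho_i^G(\Delta,D;M).
\]
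Since $\Delta$ is contractible, the only homology group of
$\Ch_\bullet(\Delta,D)\otimes M$ is $I(G/N)\otimes M$, in degree $1$. Thus the
right-hand side is $\Ho_{i-1}(G;I(G/N)\otimes M)=\Ho_i(G,N;M)$.
\end{proof}

\end{document}
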